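\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\def\La{\Lambda}
\def\De{\Delta}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Irr{\operatorname{Irr}}
\def\rad{\operatorname{rad}}
\def\add{\operatorname{add}}
\def\thick{\operatorname{thick}}
\def\Jac{\operatorname{Jac}}
\def\Db{{\mathcal D}^{\mathrm b}}
\def\calC{{\mathcal C}}
\def\calD{{\mathcal D}}
\def\calM{{\mathcal M}}
\def\calU{{\mathcal U}}
\def\calV{{\mathcal V}}
\def\calW{{\mathcal W}}
\def\bbZ{{\mathbb Z}}
\def\bbC{{\mathbb C}}

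\begin{document}
\title[Exceptional lifts and derived equivalence]
{Exceptional lifts of cluster-tilting objects and derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La$ be a $\tau_2$-finite complex algebra of global dimension at most
two. We determine when all cluster-tilting objects of its cluster category
lift to $2$-silting complexes given by full exceptional sequences. This
happens exactly when their graded quivers have no loops, no $2$-cycles and
no parallel arrows of different degrees. We deduce that two cluster
equivalent algebras with this property are derived equivalent. We also
classify the surface algebras for which all cluster-tilting objects lift to
tilting complexes with endomorphism algebras of global dimension at most
two. There are five families. One of them shows that the derived
equivalence theorem fails if the lifts are not required to be exceptional.
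\end{abstract}
\subjclass[2020]{16E35, 16G20, 18G80, 13F60}
\keywords{Cluster category, derived equivalence, silting object,
exceptional sequence, graded quiver, surface algebra}
\maketitle
\tableofcontents

\section{Introduction}

An algebra $\La$ of global dimension at most two has a generalized cluster
category $\calC_\La$, which receives a triangle functor
$\pi:\Db(\La)\to\calC_\La$; see \cite{Amiot}. Algebras in different derived
equivalence classes can have the same cluster category. Amiot and Oppermann
\cite{AO} explained this by means of gradings, and Pan
\cite[Theorem~1.1]{Pan} showed that cluster equivalent $\tau_2$-finite
algebras always have equivalent graded derived categories for suitable
gradings. In this paper we single out at most one derived equivalence class
inside each cluster equivalence class, using lifts of cluster-tilting
objects.

We work over $\bbC$, and $\La$ is always finite dimensional,
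$\tau_2$-finite and of global dimension at most two. A \emph{lift} of a
basic cluster-tilting object $U\in\calC_\La$ is an object $X\in\Db(\La)$
with $\pi X\cong U$. By a \emph{tilting lift} we mean a lift which is a
tilting complex with $\operatorname{gl.dim}\End(X)\le2$. If $\La$ is
piecewise hereditary, then every $U$ has a tilting lift. Amiot and
Oppermann asked whether the converse holds \cite[Question~6.23]{AOTree}.
Pan proved it in acyclic cluster type and found a counterexample on the
torus with one boundary component and one marked point
\cite[Section~9]{Pan}. It remains to describe the algebras for which all
cluster-tilting objects lift, and to decide what this property says about
the derived category.

In the piecewise hereditary case and in Pan's example, the summands of the
lifts form exceptional sequences. Let $\mathbb S$ be the Serre functor. A
silting complex $X$ is \emph{$2$-silting} if $\Hom(\mathbb SX,X[m])=0$ for
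$m>2$; compare \cite{HI}. An \emph{exceptional lift} is a $2$-silting lift
whose indecomposable summands can be ordered to form an exceptional
sequence. A tilting lift is exceptional precisely when the quiver of its
endomorphism algebra is acyclic.

Each lift of $U$ gives a $\bbZ$-grading on the quiver $Q_U$ of $\End(U)$. A
\emph{chordless cycle} is a full subquiver whose underlying simple graph is
a cycle of length at least three. Our first result is the following
criterion. Its conditions do not depend on the chosen lifts.

\begin{thm}\label{thm:criterion}
Let $\calM$ be a set of basic cluster-tilting objects of $\calC_\La$ which
is closed under mutation. The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $U\in\calM$ has an exceptional lift.
\item For every $U\in\calM$, the quiver $Q_U$ has no loops and no
$2$-cycles, and parallel arrows have equal degrees.
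\item Condition \textup{(ii)} holds and, for every $U\in\calM$, the signed
sum of degrees around a chordless cycle of $Q_U$ is $1$ if the cycle is
oriented and traversed along its arrows, and $0$ if it is not oriented.
\end{enumerate}
\end{thm}

Thus exceptional lifts can be tested on subquivers with at most two
vertices. We say that $\La$ has the \emph{exceptional lifting property} if
these conditions hold for the set of all basic cluster-tilting objects. For
such algebras, the graded equivalence of \cite{Pan} can be replaced by an
ordinary derived equivalence.

\begin{thm}\label{thm:derived}
Suppose that $\La_1$ and $\La_2$ have the exceptional lifting property. If
$\calC_{\La_1}$ and $\calC_{\La_2}$ are $\bbC$-linear triangle equivalent,
then $\Db(\La_1)\simeq\Db(\La_2)$.
\end{thm}

For surface algebras we solve the original problem about tilting lifts,
with no exceptionality assumption. A surface algebra determines an integer
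$w(\gamma)$ for each oriented noncontractible closed curve $\gamma$ on its
surface; see Section~\ref{sec:surface}. Let $c_1,\dots,c_b$ be the boundary
curves, oriented as in that section.

\begin{thm}\label{thm:surface}
Let $A$ be a surface algebra of a connected unpunctured marked surface
$(S,M)$. Every basic cluster-tilting object of $\calC_A$ has a tilting lift
if and only if one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S$ is a disc.
\item $S$ is an annulus and $w(c_1)=w(c_2)=0$.
\item $S$ is a torus with one boundary component, and $w$ vanishes on all
nonseparating simple closed curves.
\item $S$ is a sphere with three boundary components, and the numbers
$w(c_i)$ are $1,1,0$ in some order.
\item $S$ is a sphere with four boundary components, and all $w(c_i)$ are
equal to $1$.
\end{enumerate}
Each case occurs for every choice of marked points. The algebra $A$ has the
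exceptional lifting property in cases \textup{(a)--(c)}, but not in cases
\textup{(d)} and \textup{(e)}.
\end{thm}

Case (c) with one marked point is Pan's example. Case (d) gives cluster
equivalent algebras which are not derived equivalent, although every
cluster-tilting object has a tilting lift for both of them
(Example~\ref{ex:pants}).

The results do not settle the problem of tilting lifts for arbitrary
algebras. We do not know whether the exceptional lifting property always
provides tilting lifts, and we treat tilting lifts which are not
exceptional only for surface algebras.

Several ideas used below come from earlier work. Graded mutation and the
recognition theorem are due to Amiot and Oppermann \cite{AO}. Shortening a
chordless cycle by mutation goes back to Fomin and Zelevinsky \cite{FZ}.
Modulo two, condition (iii) is the sign condition for admissible
quasi-Cartan companions \cite{BGZ,Seven}. The same winding numbers, and
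their combinatorial uniqueness, appear for the totally proper cyclically
ordered quivers of Fomin and Neville \cite{FN}. Conjugacy of tori is used
to compare gradings in \cite{Pan}, and the function $w$ was introduced by
Amiot and Grimeland \cite{AG}.

Section~\ref{sec:prelim} collects the facts we need on lifts and graded
quivers. In Section~\ref{sec:single} we decide when one cluster-tilting
object has a $2$-silting or an exceptional lift. Section~\ref{sec:mutation}
follows degrees under mutation. Theorems~\ref{thm:criterion}
and~\ref{thm:derived} are proved in Section~\ref{sec:proofs}, and
Theorem~\ref{thm:surface} in Section~\ref{sec:surface}.

\section{Preliminaries}\label{sec:prelim}

Put $\calD=\Db(\La)$, $\calC=\calC_\La$ and $F=\mathbb S^{-1}[2]$.
Undecorated Hom spaces are taken in $\calD$, and $D$ denotes the linear
dual. The category $\calC$ is Hom-finite and $2$-Calabi--Yau \cite{Amiot},
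and
\[
 \Hom_\calC(\pi A,\pi B)=\bigoplus_{p\in\bbZ}\Hom(A,F^pB).
\]
Serre duality takes the form
\begin{equation}\label{eq:serre}
 \Hom(A,B[m])\cong D\Hom(FB,A[2-m]).
\end{equation}

An object $X$ is \emph{silting} if $\thick(X)=\calD$ and $\Hom(X,X[m])=0$
for $m>0$. For silting objects write $X\ge Y$ if $\Hom(X,Y[m])=0$ for
$m>0$. This relation is transitive \cite[Theorem~2.11]{AI}. A silting
object $X$ is $2$-silting exactly when $X\ge FX$. A sequence
$(X_1,\dots,X_n)$ is \emph{exceptional} if $\End(X_i)=\bbC$ for all $i$,
and $\Hom(X_j,X_i[m])=0$ whenever $j>i$, or $j=i$ and $m\ne0$.

\subsection{Lifts and graded quivers}

Every basic cluster-tilting object $U$ has a lift
$X=X_1\oplus\dots\oplus X_n$ with each $\pi X_i$ indecomposable
\cite{AOImage}. The subcategory
\[
 \calU=\pi^{-1}(\add U)=\add\{F^pX:p\in\bbZ\}
\]
is cluster-tilting in $\calD$ \cite[Proposition~3.1]{AO}. In particular,
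$\Hom(\calU,\calU[1])=0$ and $\thick(\calU)=\calD$. Since $\calC$ is
Hom-finite, the objects $F^pX_i$ are pairwise nonisomorphic. The lifts of
$U$ are the objects $\bigoplus_iF^{h_i}X_i$ with $h_i\in\bbZ$.

The algebra $J_X=\bigoplus_p\Hom(X,F^pX)=\End_\calC(U)$ is finite
dimensional and graded. Its radical is homogeneous \cite{GG}, with
components $\rad_\calU(X,F^pX)$. Hence $\rad_\calU$ is nilpotent. Write
$\Irr_\calU=\rad_\calU/\rad_\calU^2$. The \emph{graded quiver} $Q_U$ has
$\dim\Irr_\calU(X_i,F^cX_j)$ arrows $i\to j$ of degree $c$.

\begin{dfn}
An arrow $i\to j$ of degree $c$ defines a \emph{direct step} from $i$ to
$j$ of weight $c$, and an \emph{inverse step} from $j$ to $i$ of weight
$1-c$. These two steps are \emph{opposite} to each other. The weight of a
walk is the sum of the weights of its steps. Closed walks are assumed to
have positive length.
\end{dfn}

Replacing each $X_i$ by $F^{h_i}X_i$ adds $h_i-h_j$ to the weight of every
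step from $i$ to $j$. The weights of closed walks therefore depend only on
$U$.

We use the recognition theorem in the following form.

\begin{thm}[{\cite[Theorem~3.5]{AO}}]\label{thm:recognition}
Let $B$ be a basic $\tau_2$-finite algebra of global dimension at most two,
and let $X\in\calD$ be a lift of a basic cluster-tilting object. Suppose
that $J_X$ is isomorphic, as a graded algebra, to the algebra $J_B$ formed
in $\Db(B)$. Then there is a triangle equivalence $\Db(B)\to\calD$ which
sends $B$ to $X$.
\end{thm}

\subsection{Auslander--Reiten $4$-angles}

Let $Z\in\calU$ be indecomposable. By \cite[Theorem~3.10]{IY}, there are
triangles
\begin{equation}\label{eq:angle}
 Z\xrightarrow{u}C^1\longrightarrow K\longrightarrow Z[1],\qquad
 K\longrightarrow C^2\xrightarrow{v}FZ\longrightarrow K[1],
\end{equation}
where $u$ is a source map and $v$ is a sink map in $\calU$. For $Z=X_i$,
the object $C^1$ has one summand $F^cX_j$ for each direct step from $i$ to
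$j$ of weight $c$. The summands of $C^2$ correspond in the same way to the
inverse steps starting at $i$.

\begin{lem}\label{lem:angle}
Let $e:C^1\to C^2$ be the composite through $K$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $e$ is radical. Every map $r:A\to C^2$ with $A\in\calU$ and
$vr=0$ factors through $e$.
\item If $V$ is an indecomposable summand of $C^2$, then $\Hom(C^1,V)\ne0$
or $\Hom(Z,V[-1])\ne0$.
\item If $\Hom(C^2,N[1])=0$ and $\Hom(FZ,N[2])=0$, then every map $Z\to N$
factors through $u$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $v$ is right minimal, $K\to C^2$ is radical. The map $r$ factors
through $K$, and then through $C^1$ because $\Hom(A,Z[1])=0$.

(b) The projection $C^2\to V$ does not factor through the radical map $v$.
Thus $\Hom(K,V)\ne0$, and the first triangle gives the assertion.

(c) The second triangle gives $\Hom(K,N[1])=0$. Now apply $\Hom(-,N)$ to
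the first triangle.
\end{proof}

\section{Lifts of one cluster-tilting object}\label{sec:single}

In this section $U$ is fixed, and no assumption is made on $Q_U$.

\begin{prp}\label{prp:single}
A lift $X$ is $2$-silting if and only if every step has nonnegative weight.
In that case, $X$ is an exceptional lift if and only if there is no closed
walk of weight zero.
\end{prp}

\begin{proof}
Consider the condition
\begin{equation}\label{eq:V}
 \Hom(F^pX,X[m])=0\qquad(p\ge1,\ m\le1).
\end{equation}
By \eqref{eq:serre}, it is equivalent to $\Hom(X,F^qX[m])=0$ for all
$q\ge0$ and $m\ge1$.

\medskip\noindent\emph{Step 1.}
Suppose that $X$ is $2$-silting. Then $X\ge FX\ge F^2X\ge\cdots$, so
\eqref{eq:V} holds. Taking $m=0$ shows that direct steps have nonnegative
weight. Let $Z=X_i$, and let $V=F^cX_j$ with $c<0$. By \eqref{eq:V}, both
$\Hom(C^1,V)$ and $\Hom(Z,V[-1])$ vanish. By Lemma~\ref{lem:angle}(b), $V$
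is not a summand of $C^2$. Hence inverse steps also have nonnegative
weight.

\medskip\noindent\emph{Step 2.}
Suppose conversely that all weights are nonnegative. They then belong to
$\{0,1\}$, so $C^1,C^2\in\add(X\oplus FX)$ whenever $Z\in\add X$. We prove
\eqref{eq:V} by descending induction on $m$. For $m=1$ it follows from
$\Hom(\calU,\calU[1])=0$. For $m=0$ it holds because $J_X$ is generated in
nonnegative degrees.

Let $m<0$ and $p\ge1$. By induction and Lemma~\ref{lem:angle}(c), every map
$F^pX\to X[m]$ factors through a radical map from $F^pX$ to an object of
$\add(F^pX\oplus F^{p+1}X)$. This can be repeated indefinitely. Since
$\rad_\calU$ is nilpotent, the map is zero. This proves \eqref{eq:V}.

\medskip\noindent\emph{Step 3.}
Under the same assumption, we show that $\thick(X)=\calD$. We first claim
that, for $N\in\calD$,
\begin{equation}\label{eq:detect}
 \Hom(FX,N[m])=0\ \ (m\ge0)
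 \quad\Longrightarrow\quad
 \Hom(X,N[m])=0\ \ (m\ge0).
\end{equation}
Otherwise there is a largest $m\ge0$ with $\Hom(X,N[m])\ne0$. By
Lemma~\ref{lem:angle}(c), every map $X\to N[m]$ factors through a radical
map to an object of $\add(X\oplus FX)$. The summands in $\add FX$
contribute nothing. Iteration and nilpotence give a contradiction.

Next suppose that $\Hom(FX,N[j])=0$ for all $j>m$. Take the cone of a right
$\add(FX[-m])$-approximation of $N$. Since $\Hom(FX,FX[j])=0$ for $j>0$,
this cone satisfies the same vanishing for all $j\ge m$. Starting with
$N=X$, finitely many such operations give a triangle
\[
 P\longrightarrow X\longrightarrow N'\longrightarrow P[1]
\]
with $P\in\thick(FX)$ and $\Hom(FX,N'[m])=0$ for $m\ge0$. By
\eqref{eq:detect}, the map $X\to N'$ is zero. Hence $X\in\thick(FX)$.

The subcategories $\thick(F^pX)$ thus form an increasing chain. Their union
is $\thick(\calU)=\calD$, so one of them contains $\La$ and equals $\calD$.
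As $F$ is an autoequivalence, $\thick(X)=\calD$. Together with
\eqref{eq:V}, this shows that $X$ is $2$-silting.

\medskip\noindent\emph{Step 4.}
Let $X$ be $2$-silting, and suppose that no closed walk has weight zero.
Then $\End(X_i)=\bbC$ for all $i$. Number the vertices so that each step of
weight zero increases the index. Each step of weight one then decreases it.
For $1\le r\le n$, put
\[
 X^{(r)}=\bigoplus_{i\le r}FX_i\oplus\bigoplus_{i>r}X_i.
\]
Passing from $X$ to $X^{(r)}$ lowers the weight of a step from $i$ to $j$
only if $j\le r<i$. Such a step had weight one. Thus \eqref{eq:V} holds for
$X^{(r)}$, and in particular
\[
 \Hom(X^{(r)},X_r[m])=0\qquad(m\le1).
\]
Since $X$ is silting, we get $\Hom(X_j,X_r[m])=0$ for $j>r$ and all $m$.
For $Z=X_r$, the objects $C^1$, $C^2$ and $FZ$ belong to $\add X^{(r)}$.
Lemma~\ref{lem:angle}(c) therefore gives $\Hom(X_r,X_r[m])=0$ for $m<0$. So
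$(X_1,\dots,X_n)$ is exceptional.

Conversely, suppose that $X$ is $2$-silting and $(X_1,\dots,X_n)$ is
exceptional. It suffices to show that every step of weight zero from $i$ to
$j$ has $i<j$. This is clear for a direct step. For an inverse step, apply
Lemma~\ref{lem:angle}(b) with $Z=X_i$ and $V=X_j$. If
$\Hom(X_i,X_j[-1])\ne0$, then $i<j$. Otherwise $\Hom(C^1,X_j)\ne0$. By
\eqref{eq:V}, there is then a direct step of weight zero from $i$ to some
$l$ with $\Hom(X_l,X_j)\ne0$. Hence $i<l\le j$.
\end{proof}

\begin{cor}\label{cor:walks}
The object $U$ has a $2$-silting lift if and only if all closed walks have
weight at least $0$. It has an exceptional lift if and only if all closed
walks have weight at least $1$.
\end{cor}

\begin{proof}
Suppose that no closed walk has negative weight. Let $h_i$ be the least
weight of a walk ending at $i$, including the empty walk. A step of weight
$c$ from $i$ to $j$ satisfies $c+h_i-h_j\ge0$. Hence all weights are
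nonnegative for the lift $\bigoplus_iF^{h_i}X_i$. Both assertions now
follow from Proposition~\ref{prp:single}.
\end{proof}

\begin{lem}\label{lem:two}
If $U$ has an exceptional lift, then $Q_U$ has no loops and no $2$-cycles,
and parallel arrows have equal degrees.
\end{lem}

\begin{proof}
All closed walks have weight at least one. A loop would give closed walks
of weights $c$ and $1-c$, which is impossible. Two steps from $i$ to $j$,
of weights $c$ and $c'$, give closed walks of weights $1\pm(c-c')$. So
$c=c'$. This proves the assertion on parallel arrows.

Suppose that there are arrows $i\to j$ and $j\to i$. Put
$\calW=\add\{F^pX_l:l\ne i,j,\ p\in\bbZ\}$, and let $[\calW]$ be the ideal
of maps factoring through $\calW$. Let $Z$ be an indecomposable object of
$\calU$ outside $\calW$. Up to summands in $\calW$, both $C^1$ and $C^2$
are nonzero sums of copies of the same indecomposable object
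$V\notin\calW$. Since $e$ is radical and $\End(V)=\bbC$, we have
$e\in[\calW]$.

We claim that $v$ is a monomorphism in $\calU/[\calW]$. Let $r:A\to C^2$
satisfy $vr=gh$, with $h:A\to W$, $g:W\to FZ$ and $W\in\calW$. The map $g$
is radical, so $g=vg'$ for some $g'$. By Lemma~\ref{lem:angle}(a), $r-g'h$
factors through $e$. Thus $r\in[\calW]$, as claimed.

Restricting $v$ to one copy of $V$, we see that each indecomposable object
of $\calU/[\calW]$ receives a radical monomorphism from an indecomposable
object. Arbitrarily long composites of such maps are nonzero. This
contradicts the nilpotence of $\rad_\calU$.
\end{proof}

\section{Mutation and chordless cycles}\label{sec:mutation}

We need part of the graded mutation rule of \cite{AO}. We prove it
directly, so that no assumption on potentials is required.

Let $U'=\mu_kU$, and assume that $Q_U$ and $Q_{U'}$ have no loops. Put
$\calV=\add\{F^pX_i:i\ne k,\ p\in\bbZ\}$. Complete the minimal left and
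right $\calV$-approximations of $X_k$ to triangles
\begin{equation}\label{eq:exchange}
 X_k\to E\to Y\to X_k[1],\qquad Y'\to E'\to X_k\to Y'[1].
\end{equation}
Their images under $\pi$ are the exchange triangles of
\cite[Theorem~5.3]{IY}; minimality is preserved because the radical of
$J_X$ is homogeneous. Hence $\pi Y\cong\pi Y'$, and
$Y\oplus\bigoplus_{i\ne k}X_i$ is a lift of $U'$. We use this lift to grade
$Q_{U'}$, and put $\calU'=\pi^{-1}(\add U')$.

\begin{lem}\label{lem:mutation}
The following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The arrows of $Q_{U'}$ at $k$ are the reverses of those of $Q_U$. An
arrow $k\to j$ of degree $c$ becomes an arrow of degree $-c$, and an arrow
$i\to k$ of degree $c$ becomes an arrow of degree $1-c$.
\item For $i,j\ne k$, the surjection
$\Irr_\calV(X_i,F^cX_j)\to\Irr_\calU(X_i,F^cX_j)$ is bijective unless $Q_U$
has a path $i\to k\to j$ of degree $c$. The same holds for $\calU'$ and
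$Q_{U'}$.
\item Suppose that $Q_U$ has a path $i\to k\to j$ of degree $c$ and
$\Irr_\calV(X_i,F^cX_j)=0$. Then $Q_U$ has an arrow $j\to i$ of degree
$1-c$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) As there is no loop at $k$, every radical endomorphism of $\pi X_k$
factors through $\pi E'$. Hence $\Hom_\calC(\pi X_k,\pi Y'[1])$ is one
dimensional. The space $\Hom(X_k,Y'[1])$ is nonzero. So is
$\Hom(X_k,F^{-1}Y[1])$, which is dual to $\Hom(Y,X_k[1])$ by
\eqref{eq:serre}. It follows that $Y'\cong F^{-1}Y$.

The maps $E\to Y$ and $Y'\to E'$ are also minimal $\calV$-approximations,
since $\Hom(\calU,\calU[1])=0$ and $X_k\notin\calV$. In the absence of
loops, the four approximations in \eqref{eq:exchange} are source or sink
maps in $\calU$ or $\calU'$. Reading off the summands of $E$ and $E'$ gives
(a).

(b) A composite $X_i\to F^pX_k\to F^cX_j$ factors as
\[
 X_i\longrightarrow F^pE'\longrightarrow F^pX_k\longrightarrow F^pE
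 \longrightarrow F^cX_j.
\]
The map $F^pE'\to F^pE$ is radical. So the composite belongs to
$\rad^2_\calV$, unless $X_i$ is a summand of $F^pE'$ and $F^cX_j$ is a
summand of $F^pE$. In that case there is a path $i\to k\to j$ of degree
$c$. The proof for $\calU'$ is the same.

(c) Represent the path by irreducible maps $a:X_i\to F^pX_k$ and
$b:F^pX_k\to F^cX_j$. By assumption $ba=gh$ for radical maps $h:X_i\to V$
and $g:V\to F^cX_j$ with $V\in\calV$. Use \eqref{eq:angle} with
$FZ=F^cX_j$, and write $b=v\iota$ and $g=vg'$. Since $b$ is irreducible,
$\iota$ has a retraction $\rho$. Lemma~\ref{lem:angle}(a) gives a map
$r:X_i\to C^1$ with $\iota a-g'h=er$. Therefore
\[
 a=(\rho g')h+(\rho e)r.
\]
The maps $h$ and $\rho e$ are radical. So is $\rho g'$, because $V\in\calV$
and $F^pX_k\notin\calV$. As $a$ is irreducible, $r$ is not radical. Thus
$X_i$ is a summand of $C^1$, which means that
$\Irr_\calU(F^{c-1}X_j,X_i)\ne0$.
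\end{proof}

When parallel arrows have equal degrees, a chordless cycle with a direction
of traversal has a well-defined \emph{signed sum} $\sigma$. We add the
degree of an arrow when it is traversed forwards, and subtract it when it
is traversed backwards.

\begin{prp}\label{prp:cycles}
In Theorem~\ref{thm:criterion}, condition \textup{(ii)} implies condition
\textup{(iii)}.
\end{prp}

\begin{proof}
We use induction on the length $\ell\ge3$ of the cycle, for all $U\in\calM$
simultaneously.

\medskip\noindent\emph{Case 1.}
Suppose that the cycle contains a path $i\to k\to j$; this is automatic if
$\ell=3$. Let $c$ be the degree of the path, traverse the cycle in its
direction, and put $U'=\mu_kU$. There is no path $i\to k\to j$ in $Q_{U'}$.
By Lemma~\ref{lem:mutation}(b),
\[
 \Irr_{\calU'}(X_i,F^pX_j)=\Irr_\calV(X_i,F^pX_j)\qquad(p\in\bbZ).
\]
Together with Lemma~\ref{lem:mutation}(b) and (c), this has two
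consequences.
\begin{enumerate}[label=(\arabic*)]
\item If $Q_U$ has an arrow $i\to j$ of degree $p$, then so does $Q_{U'}$.
\item If $Q_U$ has no arrow $j\to i$ of degree $1-c$, then $Q_{U'}$ has an
arrow $i\to j$ of degree $c$.
\end{enumerate}

Let $\ell=3$, and suppose that the third side is an arrow $i\to j$ of
degree $p$. By (1) and (2), $Q_{U'}$ has arrows $i\to j$ of degrees $p$ and
$c$. Hence $\sigma=c-p=0$.

Let $\ell=3$, and suppose that the third side is an arrow $j\to i$ of
degree $p$. Assume that $p\ne1-c$. By (2), $Q_{U'}$ has an arrow $i\to j$,
and hence no arrow $j\to i$. But $\Irr_\calV(X_j,F^pX_i)\ne0$, so
Lemma~\ref{lem:mutation}(b) gives a path $j\to k\to i$ of degree $p$ in
$Q_{U'}$. By Lemma~\ref{lem:mutation}(a), every such path has degree $1-c$.
This contradiction shows that $\sigma=c+p=1$.

Let $\ell\ge4$. Then $i$ and $j$ are not adjacent in $Q_U$, so by (2) there
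is an arrow $i\to j$ of degree $c$ in $Q_{U'}$. No other vertex of the
cycle is adjacent to $k$. By Lemma~\ref{lem:mutation}(b), the arrows
between all other pairs of vertices of the cycle different from $k$ are
unchanged. Removing $k$ thus leaves a chordless cycle of length $\ell-1$ in
$Q_{U'}$ with the same signed sum. It is oriented exactly when the original
cycle is oriented. The induction hypothesis applies.

\medskip\noindent\emph{Case 2.}
Suppose that the directions of the arrows alternate. Then $\ell\ge4$.
Choose consecutive arrows $i\to k\leftarrow j$ of degrees $c$ and $c'$. By
Lemma~\ref{lem:mutation}(a) and (b), mutation at $k$ replaces them by
arrows $i\leftarrow k\to j$ of degrees $1-c$ and $1-c'$, and changes
nothing else on the vertices of the cycle. The signed sum is unchanged,
because $c-c'=-(1-c)+(1-c')$. The new chordless cycle has length $\ell$, is
not oriented, and falls under Case~1. Hence $\sigma=0$.
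\end{proof}

\section{Proofs of Theorems~\texorpdfstring{\ref{thm:criterion}
and~\ref{thm:derived}}{1.1 and 1.2}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Lemma~\ref{lem:two} shows that (i) implies (ii), and
Proposition~\ref{prp:cycles} shows that (ii) implies (iii). Assume (iii).
By Corollary~\ref{cor:walks}, it suffices to prove that every closed walk
has weight at least one. We use induction on its length $\ell$.

There are no closed walks of length one, and those of length two have
weight one. Let $\ell\ge3$. A walk which repeats a vertex splits into two
shorter closed walks, so we may assume that its vertices are distinct.
Suppose that an arrow joins two nonconsecutive vertices. Its two opposite
steps split the walk into shorter closed walks, of weights $a,b\ge1$. The
given walk has weight $a+b-1\ge1$.

In the remaining case the walk goes once around a chordless cycle. Its
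weight is $\sigma+s$, where $s$ is the number of inverse steps. This equals
$1$ if $s=0$, it equals $\ell-1$ if $s=\ell$, and it equals $s$ otherwise.
\end{proof}

\begin{lem}\label{lem:tori}
Let $J$ be a finite-dimensional algebra with two $\bbZ$-gradings which
induce the same grading on $J/\rad^2J$. Then the two graded algebras are
isomorphic.
\end{lem}

\begin{proof}
The gradings correspond to homomorphisms
$\rho_1,\rho_2:\mathbb G_m\to\operatorname{Aut}(J)$. Let $N$ be the kernel
of the action of $\operatorname{Aut}(J)$ on $J/\rad^2J$. It acts trivially
on every radical layer, so it is unipotent, and hence connected. Form the
connected solvable group $N\rtimes\mathbb G_m$ using $\rho_1$. The two
sections
\[
 t\longmapsto(1,t),\qquad t\longmapsto(\rho_2(t)\rho_1(t)^{-1},t)
\]
are homomorphisms whose images are maximal tori. These tori are conjugate
by an element $g\in N$ \cite[Theorem~10.6]{Borel}. Conjugation preserves
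the projection to $\mathbb G_m$, so $g\rho_1(t)g^{-1}=\rho_2(t)$ for all
$t$. Thus $g$ is the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derived}]
We may assume that $\La_2$ is basic. Let
$G:\calC_{\La_2}\to\calC_{\La_1}$ be a triangle equivalence, and choose a
lift $X\in\Db(\La_1)$ of $U=G(\pi\La_2)$. Matching indecomposable summands,
we identify $J_X$ and $J_{\La_2}$ with one algebra $J$. It has two
gradings, and its vertex idempotents have degree zero for both.

Theorem~\ref{thm:criterion}(iii) applies to each grading. In particular,
all arrows $i\to j$ have one degree $d_1(i,j)$ in $J_X$ and one degree
$d_2(i,j)$ in $J_{\La_2}$. The signed sum around a chordless cycle is
determined by the ungraded quiver. Hence $d_1-d_2$ has signed sum zero
around every chordless cycle. Splitting along chords gives the same
conclusion for every cycle of the underlying graph. There are therefore
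integers $h_i$ with
\[
 d_2(i,j)=d_1(i,j)+h_i-h_j
\]
for every arrow $i\to j$.

Replace $X$ by $\bigoplus_iF^{h_i}X_i$. The two gradings now agree on
$J/\rad^2J$. By Lemma~\ref{lem:tori}, $J_X$ and $J_{\La_2}$ are isomorphic
graded algebras. Theorem~\ref{thm:recognition} gives
$\Db(\La_2)\simeq\Db(\La_1)$.
\end{proof}

The proof uses exceptional lifts only for the mutation class of $\pi\La_2$
and its image under $G$. It does not require the cluster-tilting exchange
graph to be connected.

\section{Tilting lifts for surface algebras}\label{sec:surface}

\subsection{Degree maps and closed curves}

Let $(S,M)$ be a connected oriented unpunctured marked surface of genus $g$
with $b\ge1$ boundary components, other than a disc with at most three
marked points. For a triangulation $\De$, the arrows of the quiver $Q_\De$
are the angles between two arcs. This quiver has no loops or $2$-cycles. A
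triangle bounded by three arcs is \emph{internal}, and gives a $3$-cycle.
The potential is the sum of these cycles.

A \emph{degree map} is a grading $d$ of the arrows for which every internal
triangle has degree one. It defines a graded Jacobian algebra
$\Jac(\De,d)$. Two degree maps are \emph{equivalent} if their difference on
each arrow $i\to j$ is $h_i-h_j$, for some integers $h_i$. An
\emph{admissible cut} gives degree one to one arrow in each internal
triangle, and degree zero to all other arrows. A \emph{surface algebra} is
the degree-zero part $A$ of $\Jac(\De_0,d_0)$ for an admissible cut $d_0$.

We use the following known facts.
\begin{enumerate}[label=(S\arabic*)]
\item The algebra $A$ is $\tau_2$-finite of global dimension at most two,
$J_A\cong\Jac(\De_0,d_0)$ as graded algebras, and $\calC_A$ is the cluster
category of $(S,M)$ \cite[Theorem~3.7]{AG}.
\item The basic cluster-tilting objects are the objects $U_\De$ associated
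with triangulations \cite[Corollary~1.7]{BZ}.
\item Graded mutation along a sequence of flips from $\De_0$ to $\De$ gives
a degree map $d_\De$ and a lift $X$ of $U_\De$ with
$J_X\cong\Jac(\De,d_\De)$ \cite[Theorem~3.9]{AG}.
\end{enumerate}
The other lifts of $U_\De$ give the degree maps equivalent to $d_\De$.

\begin{lem}\label{lem:cut}
The object $U_\De$ has a tilting lift if and only if $d_\De$ is equivalent
to an admissible cut.
\end{lem}

\begin{proof}
Sufficiency follows from (S1) and Theorem~\ref{thm:recognition}.
Conversely, let $X$ be a tilting lift, with degree map $d$ and endomorphism
algebra $B$. By Proposition~\ref{prp:single}, $d$ takes values in
$\{0,1\}$. Each internal triangle thus has exactly one arrow of degree one.
As the degree-zero part of $\Jac(\De,d)$, the algebra $B$ has exactly one
minimal relation for each internal triangle. On the other hand,
$J_X\cong J_B$, whose arrows of degree one correspond bijectively to the
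minimal relations of $B$ \cite[Theorem~2.5]{AOTree}. So there are no
further arrows of degree one.
\end{proof}

Let $\Gamma_\De$ be the dual graph, with a vertex for each triangle and an
edge for each arc. It is a ribbon graph, and a deformation retract of $S$.
A noncontractible oriented closed curve $\gamma$ is represented by a unique
cyclic path in $\Gamma_\De$ without backtracking. Each passage through a
triangle runs along an arrow of $Q_\De$ or against it. Let $d(\gamma)$ be
the corresponding signed sum of degrees, as in \cite[Section~2.2]{AG}.

The number
\[
 w(\gamma)=d_\De(\gamma)
\]
does not depend on $\De$; compare \cite[Lemma~2.14]{AG}. To check this,
extend the degrees to all angles so that every triangle has degree one.
Consider a quadrilateral with sides $1,2,3,4$ and diagonal $k$. Let the
angles $1\to2\to k\to1$ have degrees $x,y,z$, and let $3\to4\to k\to3$ have
degrees $x',y',z'$. After the flip, up to a shift at $k$, the angles
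$2\to3\to k\to2$ have degrees $y+z',-z',1-y$, and the angles
$4\to1\to k\to4$ have degrees $y'+z,-z,1-y'$. Both before and after the
flip, the passages $12$, $34$, $23$, $41$, $13$, $24$ have values
\[
 x,\quad x',\quad y+z',\quad y'+z,\quad z'-z,\quad y-y'.
\]

The quiver $Q_\De$, with its internal triangles filled in, is also a
deformation retract of $S$. The difference of two degree maps is a cocycle
on this complex. Consequently:
\begin{enumerate}[label=(S\arabic*),start=4]
\item A degree map $d$ on $\De$ is equivalent to $d_\De$ if $d$ and $w$
agree on a family of curves generating $H_1(S,\bbZ)$.
\end{enumerate}

Let $\Gamma$ be a connected subgraph of $\Gamma_\De$ all of whose vertices
have valency two or three. Its \emph{faces} are the boundary curves of its
ribbon neighbourhood. We orient them by the following rule: on arrival at a
vertex, leave along the next edge of $\Gamma$ in the cyclic order given by
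the angles. The faces pass each angle at a trivalent vertex once, in the
forward direction. They pass the angle at a bivalent vertex once in each
direction. Hence
\begin{equation}\label{eq:faces}
 \sum_{\gamma\text{ a face of }\Gamma}w(\gamma)
 =\#\{\text{trivalent vertices of }\Gamma\}=2b_1(\Gamma)-2.
\end{equation}
If $S$ is not a disc, repeated removal of leaves from $\Gamma_\De$ gives
such a subgraph, called the \emph{core}. Its faces are the boundary curves
$c_1,\dots,c_b$. This fixes their orientations, independently of $\De$, and
gives the formula of \cite[Proposition~2.9]{AG}:
\begin{equation}\label{eq:sum}
 w(c_1)+\dots+w(c_b)=4g-4+2b.
\end{equation}

\subsection{Necessary conditions}

\begin{lem}\label{lem:annulus}
Let $\gamma$ be a simple closed curve. Suppose that $\gamma$ is
nonseparating, or that $b\ge2$ and $\gamma$ is a boundary curve. Then there
is a triangulation $\De$ in which $\gamma$ is a cycle of length two in
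$\Gamma_\De$, and
\[
 w(\gamma)=d(\alpha)-d(\beta)
\]
for two parallel arrows $\alpha,\beta$ and every degree map $d$ equivalent
to $d_\De$.
\end{lem}

\begin{proof}
Each side of $\gamma$ can be joined to a marked point in
$S\setminus\gamma$, by two paths with disjoint interiors. Push a copy of
$\gamma$ along each path. The two resulting loops are arcs or boundary
segments. They bound an annulus with core $\gamma$ and one marked point on
each side. Triangulate this annulus by two arcs, and extend to a
triangulation of $S$. The two triangles of the annulus give parallel
arrows, and $\gamma$ traverses them in opposite directions.
\end{proof}

\begin{prp}\label{prp:necessary}
If every $U_\De$ has a tilting lift, then one of the conditions
\textup{(a)--(e)} of Theorem~\ref{thm:surface} holds.
\end{prp}

\begin{proof}
By Lemma~\ref{lem:cut}, we have $|w(\gamma)|\le1$ for every curve $\gamma$
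as in Lemma~\ref{lem:annulus}.

Suppose first that $b\ge2$. Then \eqref{eq:sum} gives $4g-4+2b\le b$, so
$g=0$ and $b\le4$. If $b=4$, the four numbers $w(c_i)$ have sum four, and
we are in case (e). If $b=3$, they have sum two, and we are in case (d). If
$b=2$, choose a triangulation all of whose arcs join the two boundary
components. It has no internal triangle, so its only admissible cut is
zero. This gives case (b).

Now let $b=1$ and $g\ge1$. We show that $w(\gamma)=0$ for every
nonseparating simple closed curve $\gamma$. Choose $\De$ as in
Lemma~\ref{lem:annulus}. The third edges at the two vertices of $\gamma$
leave it on opposite sides. Since $\gamma$ is nonseparating, an embedded
path in $\Gamma_\De$ joins these vertices without using the edges of
$\gamma$. For $r\ge0$, close this path by following $\gamma$ along $2r+1$
edges, and call the result $\beta_r$. The curve $\beta_0$ is simple and
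crosses $\gamma$ once. The curve $\beta_r$ is its image under a power of
the Dehn twist about $\gamma$, so it is simple and nonseparating. Moreover,
\[
 w(\beta_r)=w(\beta_0)+r\,w(\gamma).
\]
As $|w(\beta_r)|\le1$ for all $r$, we get $w(\gamma)=0$.

It remains to exclude $g\ge2$. In that case $b_1(\Gamma_\De)\ge4$, so there
is a connected subgraph $\Gamma$ without leaves with $b_1(\Gamma)=3$. By
Euler's formula it has two or four faces. Each face is therefore nonzero in
$H_1(\Gamma,\bbZ)\subset H_1(S,\bbZ)$. Since $b=1$, the faces are
nonseparating simple closed curves. The left-hand side of \eqref{eq:faces}
is then zero, whereas the right-hand side is four.
\end{proof}

\subsection{Construction of the lifts}

\begin{lem}\label{lem:hall}
Let $\Gamma$ be a connected trivalent graph on the sphere with
$m\in\{2,4\}$ vertices. Any $m$ faces of $\Gamma$ can be matched
bijectively with the vertices so that each face is incident with its
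vertex.
\end{lem}

\begin{proof}
By Hall's theorem, it suffices to show that any $r\le m$ faces are together
incident with at least $r$ vertices. This is clear for $r=1$. It is also
clear for $r=4$, since the graph then has exactly four faces.

A face incident with only one vertex $x$ is bounded by a loop at $x$. The
other two corners at $x$ involve the third edge, which leads to another
vertex. So at most one face is incident only with $x$. This settles the
case $r=2$.

Finally, let $m=4$, and suppose that three faces are together incident with
at most two vertices. Then two vertices $x,y$ are incident only with the
fourth face. Every edge at $x$ or $y$ has this face on both sides, so it is
a bridge. There are at least five such edges. But a graph with four
vertices has at most three bridges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Necessity is Proposition~\ref{prp:necessary}. For sufficiency, fix a
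triangulation $\De$. By Lemma~\ref{lem:cut} and (S4), we need an admissible
cut $d$ which agrees with $w$ on generators of $H_1(S,\bbZ)$. In case (a),
any admissible cut will do.

In the other cases, consider the core. In each internal triangle which is
not a trivalent vertex of the core, give degree one to an angle which does
not lie between two edges of the core. These choices contribute nothing to
any $d(\gamma)$. It remains to choose one angle at each trivalent vertex,
and for this purpose we may erase the bivalent vertices.

In case (b) there is no trivalent vertex, and $d(c_1)=0$.

In cases (d) and (e), the core is planar and has two or four trivalent
vertices, respectively. The number $d(c_i)$ counts the chosen angles in the
face $c_i$. By Lemma~\ref{lem:hall}, we can match the vertices with the
faces for which $w(c_i)=1$. At each vertex, choose an angle in the matched
face. Then $d(c_i)=w(c_i)$ for all $i$, and these curves generate
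$H_1(S,\bbZ)$.

In case (c), the core has two trivalent vertices and one face. It has no
loop, since a loop would bound a face of its own. So it consists of three
edges $x,y,z$ joining the two vertices. The cyclic orders at the two
vertices agree, since otherwise there would be three faces. Choose the
angle between $x$ and $y$ at both vertices. A cycle formed by two of the
edges passes the angle between them forwards at one vertex and backwards at
the other. Hence $d$ vanishes on these three cycles. They are nonseparating
simple closed curves generating $H_1(S,\bbZ)$, and $w$ vanishes on them by
assumption. This proves sufficiency.

The same constructions, applied to any one triangulation, produce surface
algebras in each of the five cases. For (c), we use that a degree map which
vanishes on two simple closed curves forming a basis of $H_1(S,\bbZ)$
vanishes on all nonseparating simple closed curves
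\cite[Proposition~3.11]{AmiotTorus}.

Finally, two parallel arrows of $Q_\De$ determine a cycle $\gamma$ of
length two in $\Gamma_\De$. It is a simple closed curve with nonzero
homology class, and the degrees of the arrows differ by $\pm w(\gamma)$. In
cases (a)--(c), parallel arrows therefore have equal degrees, and
Theorem~\ref{thm:criterion} gives the exceptional lifting property. In
cases (d) and (e), apply Lemma~\ref{lem:annulus} to a boundary curve with
$w(c_i)=1$. The resulting quiver has parallel arrows of different degrees.
By Lemma~\ref{lem:two}, the corresponding object has no exceptional lift.
\end{proof}

\begin{exm}\label{ex:pants}
Let $S$ be a sphere with three boundary components carrying $1$, $1$ and
$2$ marked points. The construction above gives surface algebras $A$ and
$A'$ with
\[
 (w(c_1),w(c_2),w(c_3))=(1,1,0)\quad\text{and}\quad(1,0,1),
\]
respectively. Each has seven simple modules. They are cluster equivalent by
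(S1), and for each of them every basic cluster-tilting object has a tilting
lift.

By the main theorem of \cite{AG}, two surface algebras of $(S,M)$ are
derived equivalent only if an orientation-preserving homeomorphism of
$(S,M)$ carries one function $w$ to the other. Such a homeomorphism
preserves the third boundary component, on which the two functions differ.
Hence $A$ and $A'$ are not derived equivalent. Thus exceptional lifts
cannot be replaced by tilting lifts in Theorem~\ref{thm:derived}.
\end{exm}

\end{document}
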